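\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On uniform recurrence for ergodic endomorphisms of the $d$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(x)=Ax \pmod 1$ be an ergodic endomorphism of $\T^d$ and let
\[
\U(\alpha)=\{x : \text{for all large $N$ there is $1\le n\le N$ with } \dist(T^nx,x)\le e^{-\alpha N}\}.
\]
We give a closed formula for the Hausdorff dimension of $\U(\alpha)$, for all $d$ and $\alpha$, when the characteristic polynomial of $A$ is a power of an irreducible polynomial. No conformality or hyperbolicity is assumed. This covers every hyperbolic automorphism of $\T^2$ and $\T^3$, and in dimension two it corrects a formula of Lamprinakis, Persson and Rodriguez Sponheimer. We also find the joint spectrum of the uniform and asymptotic recurrence exponents. For general ergodic $A$ the closed formula can fail. In that generality we show that the dimension is positive exactly when $\alpha$ is less than the largest Weil height of an eigenvalue, and we prove a variational formula for small $\alpha$.
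\end{abstract}

\maketitle

\section{Introduction}
Since the work of Boshernitzan \cite{Bo}, Poincar\'e recurrence has been studied quantitatively. As in Diophantine approximation, there are two ways of prescribing a speed. One may ask for infinitely many good returns, or one may ask, as in Dirichlet's theorem, for a good return before every large time $N$. For a map $T$ of the torus, this leads to the sets
\begin{align*}
\mathcal L(\tau)&:=\{x\in\T^d:\ \dist(T^nx,x)\le e^{-\tau n}\text{ for infinitely many }n\},\\
\U(\alpha)&:=\{x\in\T^d:\ \exists M\ \forall N\ge M\ \exists\, 1\le n\le N \text{ with }\dist(T^nx,x)\le e^{-\alpha N}\}.
\end{align*}

Uniform problems are well understood in dimension one. Kim and Liao \cite{KL} treated rotations, and Bugeaud and Liao \cite{BL} treated uniform approximation of a fixed target for $\beta$-transformations. For the same maps, Zheng and Wu \cite{ZW} found the dimension of $\U(\alpha)$ and the joint spectrum of the two kinds of recurrence. In higher dimensions most of the work concerns $\mathcal L(\tau)$. Its dimension was found by He and Liao \cite{HL} for expanding diagonal matrices, by Hu and Li \cite{HuLi} for a class of expanding integer matrices, and by Hu and Persson \cite{HP1,HP2} for $2\times2$ integer matrices with a contracting direction. See \cite{HHL} for a survey.

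The only result on $\U(\alpha)$ for toral maps with $d\ge2$ that we know of is due to Lamprinakis, Persson and Rodriguez Sponheimer \cite{LPR}. They consider a hyperbolic automorphism of $\T^2$ with expanding eigenvalue $\lambda$. With $\alpha=\beta\log|\lambda|$, their theorem states that $\dim_H\U(\alpha)$ equals
\begin{equation}\label{eq:LPR}
2\Big(\frac{1-\beta}{1+\beta}\Big)^2,\qquad \frac{(1-\sqrt{2\beta})^2}{\beta},\qquad \frac{1-3\beta}{1-\beta},\qquad 0
\end{equation}
on the four intervals separated by $\beta=3-2\sqrt2$, $2-\sqrt3$ and $1/3$. They leave higher dimensions open and point to non-conformality as the obstacle.

Throughout this paper $A$ is a $d\times d$ integer matrix with $\det A\ne0$ and no root of unity among its eigenvalues, and $T(x)=Ax\pmod 1$. These are the ergodic endomorphisms of $\T^d$. The distance may come from any norm. List the eigenvalues with multiplicity so that $|\lambda_1|\le\dots\le|\lambda_d|$, and put
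\[
\chi_i=\max\{0,\log|\lambda_i|\},\qquad h=\chi_1+\dots+\chi_d,\qquad P(s)=\int_s^d\chi_{\lceil r\rceil}\,dr\quad(0\le s\le d).
\]
Thus $h$ is the entropy, which is positive by Kronecker's theorem, and $P(s)$ is the sum of the $d-s$ largest $\chi_i$, interpolated linearly. We call $A$ \emph{primary} if its characteristic polynomial is a power of a polynomial that is irreducible over $\mathbb Q$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be primary. For $0<\alpha<h/d$, the Hausdorff dimension of\/ $\U(\alpha)$ is the unique $s\in(0,d)$ such that
\begin{equation}\label{eq:main}
P(s)=\alpha\big(\sqrt d+\sqrt s\big)^2 .
\end{equation}
For $\alpha\ge h/d$ the dimension is zero. For $\alpha>h/d$, the set $\U(\alpha)$ is exactly the set of periodic points.
\end{theorem}

Between consecutive integers, \eqref{eq:main} is a quadratic equation in $\sqrt s$. Every hyperbolic automorphism of $\T^2$ or $\T^3$ is primary, since otherwise it would have an eigenvalue $\pm1$. A $2\times2$ matrix with an eigenvalue inside the unit circle is primary too. In that case $P(s)=\min\{1,2-s\}\log|\lambda_2|$, and we obtain the following.

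\begin{corollary}\label{cor:2d}
Let $d=2$, $|\lambda_1|<1<|\lambda_2|$ and $\alpha=\beta\log|\lambda_2|$. Then
\[
\dim_H\U(\alpha)=\begin{cases}
2\big(\frac{1-\beta}{1+\beta}\big)^2, & 0<\beta\le3-2\sqrt2,\\[6pt]
\frac{(1-\sqrt{2\beta})^2}{\beta}, & 3-2\sqrt2\le\beta\le1/2,\\[6pt]
0,&\beta\ge1/2.
\end{cases}
\]
\end{corollary}

This agrees with \eqref{eq:LPR} for $\beta\le2-\sqrt3$, but it is strictly larger for $2-\sqrt3<\beta<1/2$. So the formula of \cite{LPR} is incorrect in that range: the third branch does not occur, and the critical value is $1/2$ rather than $1/3$. The reason is explained at the end of Section~\ref{sec:lower}.

The proof also describes how the two kinds of recurrence interact. Define
\[
w_n(x)=-\log\dist(T^nx,x),\qquad v(x)=\limsup_{n\to\infty}\frac{w_n(x)}{n},\qquad \hat v(x)=\liminf_{N\to\infty}\frac1N\max_{n\le N}w_n(x).
\]
Then $\hat v\le v$, and $\hat v\ge\alpha$ on $\U(\alpha)$. For $0<\alpha<\tau$ let $\gamma(\alpha,\tau)=d\alpha\tau/(\tau-\alpha)$.

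\begin{theorem}\label{thm:joint}
Let $A$ be primary and $0<\alpha<\tau<\infty$. If $\gamma(\alpha,\tau)<h$, then the Hausdorff dimension of $\{x:\hat v(x)=\alpha,\ v(x)=\tau\}$ is the unique $s\in(0,d)$ such that
\begin{equation}\label{eq:joint}
P(s)=\tau s+\gamma(\alpha,\tau).
\end{equation}
Otherwise this dimension is zero. Moreover, $\dim_H\mathcal L(\tau)$ is the solution of $P(s)=\tau s$, that is,
\[
\dim_H\mathcal L(\tau)=\min_{1\le i\le d}\frac{i\chi_i+\chi_{i+1}+\dots+\chi_d}{\tau+\chi_i}.
\]
\end{theorem}

For $d=1$ this is the theorem of Zheng and Wu for integer bases. An expression of the last form is discussed in \cite{HP2} as a natural candidate for $d>2$, and is shown there to fail for some reducible $3\times3$ matrices.

It is natural to ask whether Theorem~\ref{thm:main} holds for every hyperbolic automorphism. It does not. In Section~\ref{sec:reducible} we give an automorphism of $\T^4$ for which the value in Theorem~\ref{thm:main} is too large for small $\alpha$ and too small for larger $\alpha$. To state what holds in general, write the characteristic polynomial as $Q_1^{m_1}\cdots Q_r^{m_r}$, with distinct monic irreducible $Q_j$. Let $I_j$ be the set of $i$ with $Q_j(\lambda_i)=0$, and put
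\[
d_j=\#I_j,\qquad h_j=\sum_{i\in I_j}\chi_i,\qquad \kappa_j=h_j/d_j,\qquad \kappa=\max_j\kappa_j .
\]
The number $\kappa_j$ is the logarithmic Weil height of the roots of $Q_j$. For a strictly increasing sequence $\bn=(n_k)$ of positive integers, define
\[
\ell_{j,K}(t;\bn)=d_j\alpha\sum_{k=1}^Kn_k+\sum_{i\in I_j}\min\{t-\chi_in_K,\ \alpha n_{K+1}\},\qquad
\sigma(\bn)=\limsup_{t\to\infty}\frac1t\sum_{j=1}^r\sup_{K\ge1}\ell_{j,K}(t;\bn).
\]

\begin{theorem}\label{thm:general}
Let $T$ be any ergodic endomorphism of\/ $\T^d$ and let $\alpha>0$.
\begin{enumerate}
\item[(a)] $\dim_H\U(\alpha)>0$ if and only if $\alpha<\kappa$. For $\alpha>\kappa$, the set $\U(\alpha)$ is the set of periodic points.
\item[(b)] If $\kappa_j<\alpha<\kappa_1$ for all $j\ge2$, then $\dim_H\U(\alpha)$ is given by Theorem~\ref{thm:main} applied to the restriction of $A$ to $\ker Q_1(A)^{m_1}$.
\item[(c)] There is $\alpha_0=\alpha_0(A)>0$ such that $\dim_H\U(\alpha)=d-\inf_{\bn}\sigma(\bn)$ for $\alpha<\alpha_0$.
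\end{enumerate}
\end{theorem}

For matrices that are not primary this is not a complete answer. We do not evaluate the infimum in (c), and we do not determine the dimension for the remaining values of $\alpha$.

The overall plan comes from \cite{BL} and is also that of \cite{ZW,LPR}: geometric sequences of return times give the lower bound, and the best returns of a point give the upper bound. However, we use no symbolic coding. The count of free digits is replaced by a count of periodic points in boxes adapted to the eigenspaces, and an algebraic norm controls this count for boxes of every shape. This property of lattices from number fields is classical (see \cite{Sk}), and Liouville's inequality plays a similar role for $d=2$ in \cite{HP2}.

Sections~\ref{sec:lower}--\ref{sec:card} prove Theorem~\ref{thm:main}. Sections~\ref{sec:joint} and~\ref{sec:reducible} prove Theorems~\ref{thm:joint} and~\ref{thm:general}. Until Section~\ref{sec:reducible}, the matrix $A$ is primary. The letters $C$ and $c$ denote positive constants that may change from line to line, and $y^+=\max\{y,0\}$.

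\section{Preliminaries}
\subsection{Boxes and periodic points}
Let $Q^m$ be the characteristic polynomial of $A$, with $Q$ irreducible. The semisimple part of $A$ is a rational matrix annihilated by $Q$. It therefore makes $\mathbb Q^d$ an $m$-dimensional vector space over the number field $\mathbb K=\mathbb Q[X]/(Q)$. Choose a $\mathbb K$-basis in which all points of $\Z^d$ have algebraic integers as coordinates. Then
\[
\R^d=\prod_\nu\mathbb K_\nu^m,
\]
where $\nu$ runs over the archimedean places of $\mathbb K$. Each $\nu$ corresponds to a real root of $Q$ or to a pair of complex conjugate roots, and $\mathbb K_\nu^m$ is the corresponding real generalised eigenspace of $A$.

We use the norm given by the largest absolute value of a coordinate in this product. A change of norm changes $w_n$ by a bounded amount. This is harmless, since our upper bounds only involve $v$ and $\hat v$, and our constructions have room for any constant.

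Call $a\in\R^d$ \emph{admissible} if $a_i=a_{i'}$ whenever $\chi_i=\chi_{i'}$. For such $a$ put $a_\nu=a_i$, where $\lambda_i$ is a root belonging to $\nu$, and define
\[
B(a)=\{x\in\R^d:\ |x_\nu|\le e^{-a_\nu}\text{ for all }\nu\},\qquad \tr a=a_1+\dots+a_d .
\]
The vector $\chi=(\chi_1,\dots,\chi_d)$ is admissible and $\tr\chi=h$. Inequalities, maxima, minima and positive parts of vectors are taken coordinatewise. A number $t$ is identified with $(t,\dots,t)$, so that $B(t)$ is the ball of radius $e^{-t}$. We use three elementary facts:
\begin{itemize}
\item $B(a)+B(b)\subset B(\min\{a,b\}-1)$;
\item the intersection of a translate of $B(a)$ and a translate of $B(b)$ lies in a translate of $B(\max\{a,b\})$;
\item $B(a)$ is covered by $C\exp\tr{(t-a)^+}$ balls of radius $e^{-t}$.
\end{itemize}

\begin{lemma}\label{lem:lattice}
Let $a$ be admissible and $y\in\R^d$. The box $y+B(a)$ contains at most $C(1+e^{-\tr a})$ points of\/ $\Z^d$, and at least $ce^{-\tr a}$ such points if $\tr a\le-C$. If $\tr a>0$, then $B(a)\cap\Z^d=\{0\}$.
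\end{lemma}
\begin{proof}
Let $R=e^{-\tr a/d}$, and let $g$ multiply the factor $\mathbb K_\nu^m$ by $Re^{a_\nu}$. Then $\det g=1$, and $gB(a)$ is the ball of radius $R$. On each of the $m$ copies of $\prod_\nu\mathbb K_\nu$, the map $g$ preserves $\prod_\nu|z_\nu|^{[\mathbb K_\nu:\R]}$. For a non-zero algebraic integer $z$ this product is the absolute value of its field norm, so it is at least $1$. Hence every non-zero vector of the lattice $g\Z^d$ has norm at least $1$. This gives the first and last claims.

The covolume of $g\Z^d$ does not depend on $a$. By Minkowski's second theorem its successive minima are therefore bounded, so it has a fundamental domain of bounded diameter. Thus every ball of radius $R\ge C$ contains at least $cR^d$ of its points.
\end{proof}

\begin{lemma}\label{lem:distortion}
For $n\ge2$ and admissible $a$,
\[
B(a-n\chi+C\log n)\subset(A^n-I)B(a)\subset B(a-n\chi-C\log n).
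\]
\end{lemma}
\begin{proof}
For every eigenvalue, $n^{-C}e^{n\chi_i}\le|\lambda_i^n-1|\le2e^{n\chi_i}$. This is clear if $|\lambda_i|\ne1$. If $|\lambda_i|=1$, it follows from Baker's theorem \cite[Theorem~3.1]{Ba}, which gives $|\lambda^n-1|\ge n^{-C}$ for each algebraic $\lambda$ of modulus one that is not a root of unity (compare \cite{Li}). On the complex generalised eigenspace of $\lambda_i$ we can thus write $A^n-I=(\lambda_i^n-1)(I+N_n)$, with $N_n$ nilpotent and $\|N_n\|\le n^C$. Then $\|(I+N_n)^{\pm1}\|\le n^C$, and the lemma follows.
\end{proof}

The lattice $\Gamma_n=(A^n-I)^{-1}\Z^d$ is the lift of the set of fixed points of $T^n$, and it has at most $2^de^{hn}$ points modulo $\Z^d$. Applying $A^n-I$ and using the two lemmas, we get the following.

\begin{lemma}\label{lem:periodic}
Let $n\ge2$, let $a$ be admissible, and let $x,y\in\R^d$ and $u\in\R$.
\begin{enumerate}
\item[(i)] $\#\big(\Gamma_n\cap(y+B(a))\big)\le n^C\exp\big((hn-\tr a)^+\big)$.
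\item[(ii)] If $hn-\tr a\ge C\log n$, then $\#\big(\Gamma_n\cap(y+B(a))\big)\ge n^{-C}\exp(hn-\tr a)$.
\item[(iii)] If $x\in\Gamma_n+B(n\chi+u+C\log n)$, then $w_n(x)\ge u$. Conversely, if $w_n(x)\ge u$, then $x\in\Gamma_n+B(n\chi+u-C\log n)$.
\end{enumerate}
\end{lemma}

\subsection{Return times}
The next lemma does not use that $A$ is primary.

\begin{lemma}\label{lem:returns}
Suppose that $x$ is not periodic and $\hat v(x)>\alpha>0$. Then there are integers $2\le n_1<n_2<\cdots$ such that
\[
n_k>(k-1)^2,\qquad w_{n_k}(x)\ge\alpha n_{k+1}\quad\text{for all }k,\qquad\limsup_{k\to\infty}\frac{w_{n_k}(x)}{n_k}=v(x).
\]
These properties persist when initial terms are discarded.
\end{lemma}
\begin{proof}
Let $b_l$ be the least $n\in[1,l^2]$ at which $w_n(x)$ attains its maximum over this interval. The numbers $w_n(x)$ are finite and unbounded, so $(b_l)$ is non-decreasing and unbounded. Let $(n_k)$ list its distinct values.

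If $b_{l+1}\ne b_l$, then $l^2<b_{l+1}\le(l+1)^2$, which gives $n_k>(k-1)^2$. If $n_k=b_l$ and $n_{k+1}=b_{l+1}$ with $l$ large, then $w_{n_k}(x)\ge\alpha(l+1)^2\ge\alpha n_{k+1}$. Finally, for $(l-1)^2<n\le l^2$ and $l$ large,
\[
w_n(x)/n\le w_{b_l}(x)/(l-1)^2\le(1+o(1))\,w_{b_l}(x)/b_l .
\]
It remains to discard finitely many terms.
\end{proof}

A list $n_1<\dots<n_K\le n$ taken from such a sequence has $K\le\sqrt n+1$. In particular, there are only $e^{o(n)}$ such lists.

\subsection{Two minimisations}
Let $0<s\le d$. For every real $u$,
\begin{equation}\label{eq:legendre}
\tr{(u-\chi)^+}\ \ge\ \int_0^s(u-\chi_{\lceil r\rceil})\,dr\ =\ su-h+P(s),
\end{equation}
with equality for $u=\chi_{\lceil s\rceil}$. Next, for $\tau=\alpha\theta$ with $\theta>1$,
\begin{equation}\label{eq:amgm}
\tau s+\gamma(\alpha,\tau)=\alpha\Big(s+d+s(\theta-1)+\frac d{\theta-1}\Big)\ \ge\ \alpha\big(\sqrt d+\sqrt s\big)^2,
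\end{equation}
with equality for $\theta=1+\sqrt{d/s}$. Since $P$ is continuous and non-increasing, with $P(0)=h$ and $P(d)=0$, equations \eqref{eq:main} and \eqref{eq:joint} have unique solutions under the stated hypotheses.

\section{Lower bound}\label{sec:lower}
The goal of this section is the inequality
\begin{equation}\tag{I}\label{eq:I}
\dim_H\U(\alpha)\ge s\qquad\text{when $0<\alpha<h/d$ and $s$ solves \eqref{eq:main}.}
\end{equation}
We first attach a measure to a general sequence of return times, and then take the sequence to be geometric.

Fix $\rho>1$ with $h(1-1/\rho)>d\alpha$. Let $(n_k)$ be integers with $n_{k+1}\ge\rho n_k$ and with $n_1$ sufficiently large. Define vectors $a_k$ and numbers $F_k$ by
\[
a_k=n_k\chi+\alpha n_{k+1},\qquad F_k=hn_{k+1}-\tr{a_k}=h(n_{k+1}-n_k)-d\alpha n_{k+1}.
\]
Then $F_k\ge cn_{k+1}$. Let $a_k^*=a_k+C_1\log n_k$, where $C_1$ is so large that, by Lemma~\ref{lem:periodic}(iii),
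\begin{equation}\label{eq:room}
x\in\Gamma_{n_k}+B(a_k^*)\quad\Longrightarrow\quad w_{n_k}(x)\ge\alpha n_{k+1}+\log n_k .
\end{equation}
Since $n_1$ is large, $a_{k+1}^*\ge a_k^*+1$.

Start with $p_1=0$. Given $p_k\in\Gamma_{n_k}$, Lemma~\ref{lem:periodic}(ii) allows us to select $M_k$ points of $\Gamma_{n_{k+1}}$ in $p_k+B(a_k^*+1)$, where
\[
n_{k+1}^{-C}e^{F_k}\le M_k\le e^{F_k}.
\]
Choose $p_{k+1}$ among them uniformly at random. The boxes $p_k+B(a_k^*)$ are nested and shrink to a point. Let $\mu$ be the distribution of this point. Its support is so small that we may regard it as a subset of $\T^d$. By \eqref{eq:room}, with $n=n_k$ for $n_k\le N<n_{k+1}$, the support of $\mu$ lies in $\U(\alpha)$.

For admissible $q$ put
\[
G_k(q)=\tr{(\min\{q,a_{k+1}\}-a_k)^+}=\tr{(q-a_k)^+}-\tr{(q-a_{k+1})^+}.
\]
This function is non-decreasing and Lipschitz in $q$, uniformly in $k$.

\begin{lemma}\label{lem:mass}
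For all admissible $q$, all $y\in\R^d$ and all $K\ge1$,
\[
\mu\big(y+B(q)\big)\le\exp\Big(-\sum_{k=1}^K\min\{F_k,G_k(q)\}+C\log^2n_{K+1}\Big).
\]
\end{lemma}
\begin{proof}
If the limit point lies in $y+B(q)$, then $p_{k+1}\in y+B(\min\{q,a_{k+1}\}-1)$ for every $k$. We also have $p_{k+1}\in p_k+B(a_k)$. Given $p_k$, these two conditions confine $p_{k+1}$ to a translate of $B(b)$, where
\[
b=\max\{a_k,\min\{q,a_{k+1}\}\}-1,\qquad\tr b=\tr{a_k}+G_k(q)-d .
\]
By Lemma~\ref{lem:periodic}(i), the conditional probability of this event is at most
\[
n_{k+1}^C\,e^{(F_k-G_k(q))^+}/M_k\le n_{k+1}^{C}\,e^{-\min\{F_k,G_k(q)\}} .
\]
Multiply over $k\le K$ and use that $K=O(\log n_{K+1})$.
\end{proof}

Since $G_k(t)=0$ when $\alpha n_{k+1}\ge t$, the lemma gives
\begin{equation}\label{eq:ball}
\mu\big(y+B(t)\big)\le e^{-J(t)+O(\log^2t)},\qquad\text{where }J(t)=\sum_{k\ge1}\min\{F_k,G_k(t)\}.
\end{equation}
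Suppose that for the given $t$ we have
\begin{equation}\label{eq:segment}
G_{k+1}(t)\ge F_{k+1}\ \Longrightarrow\ G_k(t)\ge F_k\qquad\text{for all }k.
\end{equation}
Let $K$ be the first index with $G_K(t)<F_K$. The sum of the $G_k(t)$ over $k\ge K$ telescopes, and so
\begin{equation}\label{eq:J}
J(t)=\sum_{k<K}F_k+\tr{(t-a_K)^+}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $0<\alpha<\tau$ and $\gamma(\alpha,\tau)<h$, and let $s$ solve \eqref{eq:joint}. Put $\theta=\tau/\alpha$ and $n_k=\lfloor L\theta^k\rfloor$, with $L$ large. Then $\mu$ is supported in $\U(\alpha)\cap\{v\ge\tau\}$ and vanishes on every set of Hausdorff dimension less than $s$.
\end{proposition}
\begin{proof}
Write $\gamma=\gamma(\alpha,\tau)$. The condition $\gamma<h$ says that $h(1-1/\theta)>d\alpha$, so the construction applies with $\rho$ slightly less than $\theta$. By \eqref{eq:room}, $v\ge\tau$ on the support of $\mu$.

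Removing the integer parts changes each $F_k$ and $G_k(t)$ by $O(1)$, and hence changes $J(t)$ by $O(\log t)$. We may therefore compute $J(t)$ with $n_k=L\theta^k$. Then
\[
a_k=n_k(\chi+\tau),\qquad F_k=(h-\gamma)(n_{k+1}-n_k).
\]
We have $F_{k+1}=\theta F_k$ and $G_{k+1}(t)=\theta G_k(t/\theta)\le\theta G_k(t)$, so \eqref{eq:segment} holds. By \eqref{eq:J}, and \eqref{eq:legendre} with $u=t/n_K-\tau$,
\begin{align*}
J(t)&=(h-\gamma)(n_K-n_1)+n_K\tr{(u-\chi)^+}\\
&\ge st+n_K\big(P(s)-\tau s-\gamma\big)-hn_1=st-hn_1 .
\end{align*}
By \eqref{eq:ball}, every ball of radius $e^{-t}$ has measure at most $e^{-st+O(\log^2t)}$. The mass distribution principle now gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{eq:I}]
Take $\tau=\alpha(1+\sqrt{d/s})$. By the equality case of \eqref{eq:amgm}, $s$ satisfies \eqref{eq:joint}. In particular $\gamma(\alpha,\tau)<P(s)\le h$, and Proposition~\ref{prop:lower} applies.
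\end{proof}

\begin{remark*}
On the second branch of Corollary~\ref{cor:2d}, the optimal ratio is $\theta=1/(1-\sqrt{2\beta})$. This exceeds $1/\beta$ precisely when $\beta>2-\sqrt3$. In Sections~3 and~4 of \cite{LPR}, ratios above $1/\beta$ are discarded on the grounds that the left ends $n_k-\beta n_{k+1}$ of the repeated blocks tend to $-\infty$, so that no digits remain free. This inference fails. The $k$-th condition says that the symbolic sequence has period $n_k$ on the window $[-\beta n_{k+1},n_k+\beta n_{k+1}]$. If this window is shorter than $n_{k+1}$, then the next period contains about $(1-2\beta)n_{k+1}-n_k$ new free digits, whatever the sign of $n_k-\beta n_{k+1}$. This number is our $F_k/h$.
\end{remark*}

\section{Upper bound}\label{sec:upper}
We now show that
\begin{equation}\tag{II}\label{eq:II}
\dim_H\{x:\hat v(x)\ge\alpha\}\le s\qquad\text{whenever $0<s\le d$ and }P(s)<\alpha\big(\sqrt d+\sqrt s\big)^2 .
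\end{equation}
If $\alpha\ge h/d$, this applies to every $s\in(0,d]$. Thus \eqref{eq:I} and \eqref{eq:II} give all the dimension statements of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:cover}
Let $2\le n_1<\dots<n_K$ and $0\le u_1\le\dots\le u_K$. For every $t$, the set of $x\in\T^d$ with $w_{n_k}(x)\ge u_k$ for all $k\le K$ is covered by at most
\[
n_K^{CK}\exp\Big(hn_1+\sum_{k<K}\big(h(n_{k+1}-n_k)-du_k\big)^++\tr{(t-n_K\chi-u_K)^+}\Big)
\]
balls of radius $e^{-t}$.
\end{lemma}
\begin{proof}
Let $b_k=n_k\chi+u_k-C\log n_K$, so that $b_1\le\dots\le b_K$. By Lemma~\ref{lem:periodic}(iii), a lift of $x$ lies in $p_k+B(b_k)$ for some $p_k\in\Gamma_{n_k}$, for each $k$. By choosing the lift suitably, we may take $p_1$ from a fixed set of at most $2^de^{hn_1}$ points. Since $p_{k+1}\in p_k+B(b_k-1)$, Lemma~\ref{lem:periodic}(i) leaves at most
\[
n_K^C\exp\big((h(n_{k+1}-n_k)-du_k)^+\big)
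\]
choices for $p_{k+1}$ once $p_k$ is known. Finally, cover each box $p_K+B(b_K)$ by balls.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $0<s\le d$.
\begin{enumerate}
\item[(i)] Let $0<\alpha\le\tau_1<\tau_2<\infty$ and $\gamma=\min\{h,\gamma(\alpha,\tau_2)\}$. If $P(s)<\tau_1s+\gamma$, then
\[
\dim_H\{x:\hat v(x)>\alpha,\ \tau_1<v(x)<\tau_2\}\le s.
\]
\item[(ii)] If $P(s)<\tau s$, then $\dim_H\{x:v(x)\ge\tau\}\le s$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) A point $x$ of this set is not periodic, since $v(x)<\infty$. By Lemma~\ref{lem:returns}, it has a sequence $(n_k)$ such that
\[
\alpha n_{k+1}\le w_{n_k}(x)\le\tau_2n_k\ \text{ for all }k,\qquad w_{n_K}(x)\ge\tau_1n_K\ \text{ for infinitely many }K.
\]
By countable stability of the dimension, we may fix $n_1$. We have $n_{k+1}-n_k\le(1-\alpha/\tau_2)n_{k+1}$, and hence $\gamma(n_{k+1}-n_k)\le d\alpha n_{k+1}$. Since also $\gamma\le h$,
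\[
\big(h(n_{k+1}-n_k)-d\alpha n_{k+1}\big)^+\le(h-\gamma)(n_{k+1}-n_k).
\]
No lower bound on $n_{k+1}/n_k$ is needed for this estimate.

For each $n$, consider the $e^{o(n)}$ possible lists $n_1<\dots<n_K=n$. To each of them apply Lemma~\ref{lem:cover}, with $u_k=\alpha n_{k+1}$ for $k<K$, with $u_K=\tau_1n$, and with $t=(\chi_{\lceil s\rceil}+\tau_1)n$. By the equality case of \eqref{eq:legendre}, the total number of balls is at most
\[
\exp\big((h-\gamma)n+(s\chi_{\lceil s\rceil}-h+P(s))n+o(n)\big).
\]
The sum of the $s$-th powers of their radii is therefore at most $\exp\big((P(s)-\gamma-\tau_1s+o(1))n\big)$, which is summable over $n$. Every $x$ under consideration is covered for infinitely many $n$, and (i) follows.

(ii) Choose $\tau_1<\tau$ with $P(s)<\tau_1s$. Repeat the last computation with $K=1$, $n_1=n$, $u_1=\tau_1n$ and $\gamma=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:II}]
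Choose $\alpha'\in(0,\alpha)$ and $\eta>0$ with $P(s)+\eta<\alpha'(\sqrt d+\sqrt s)^2$. Choose $\tau^*>\max\{\alpha,h/s\}$. By Proposition~\ref{prop:upper}(ii), the points with $v\ge\tau^*$ form a set of dimension at most $s$.

The remaining points have $v\in[\alpha,\tau^*]$. Cover this interval by finitely many intervals $(\tau_1,\tau_2)$ with $\tau_1\ge\alpha'$ and $(\tau_2-\tau_1)s<\eta$. For each of them, $P(s)<\tau_1s+h$, and by \eqref{eq:amgm},
\[
P(s)<\tau_2s+\gamma(\alpha',\tau_2)-\eta<\tau_1s+\gamma(\alpha',\tau_2).
\]
Now apply Proposition~\ref{prop:upper}(i) with $\alpha'$ in place of $\alpha$.
\end{proof}

\section{Cardinality}\label{sec:card}
Periodic points belong to $\U(\alpha)$ for every $\alpha$. The following converse completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:card}
If $\hat v(x)>h/d$, then $x$ is periodic.
\end{proposition}
\begin{proof}
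Suppose not. Take $h/d<\alpha<\hat v(x)$, a sequence $(n_k)$ as in Lemma~\ref{lem:returns}, and a lift of $x$ to $\R^d$. There are $p_k\in\Gamma_{n_k}$ with $x-p_k\in B(n_k\chi+\alpha n_{k+1}-C\log n_k)$. In particular $p_k\to x$, and
\[
p_{k+1}-p_k\in B(n_k\chi+\alpha n_{k+1}-C\log n_{k+1}).
\]
The vector $z=(A^{n_k}-I)(A^{n_{k+1}}-I)(p_{k+1}-p_k)$ lies in $\Z^d$, because the two matrices are integral and commute. By Lemma~\ref{lem:distortion}, $z\in B(b)$ with $b=\alpha n_{k+1}-n_{k+1}\chi-C\log n_{k+1}$. Since $d\alpha>h$, we have $\tr b>0$ for large $k$, and then $z=0$ by Lemma~\ref{lem:lattice}. So $(p_k)$ is eventually constant, and $x$ is periodic. This is a contradiction.
\end{proof}

\section{Prescribed exponents}\label{sec:joint}
For Theorem~\ref{thm:joint} we need to know that the points constructed in Section~\ref{sec:lower} typically have no better returns than those built into them.

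\begin{lemma}\label{lem:exact}
For the measure $\mu$ of Proposition~\ref{prop:lower}, $v(x)=\tau$ for $\mu$-almost every $x$.
\end{lemma}
\begin{proof}
Fix $\tau'>\tau$, and choose $\eta>0$ such that $(1-\eta)(\chi+\tau')\ge\chi+\tau+\eta$. By the Borel--Cantelli lemma, it suffices to show that $\mu\{w_n\ge\tau'n\}$ decays exponentially in $n$. Let $n_k\le n<n_{k+1}$ and put
\[
q=n(\chi+\tau'),\qquad D=(hn-\tr{a_k})^+ .
\]
Then $D\le F_k$ and $D\le h(n-n_k)$. Also $a_l=n_l(\chi+\tau)+O(1)$ for all $l$, so $q\ge a_k-O(1)$.

The support of $\mu$ is covered by at most $\exp(\sum_{l<k}F_l)$ translates of $B(a_k)$. By Lemma~\ref{lem:periodic}(i) and (iii), the part of $\{w_n\ge\tau'n\}$ in each of them is covered by $n^Ce^D$ translates of $B(q-C\log n)$. For $l<k$ we have $G_l(q)\ge\tr{a_{l+1}}-\tr{a_l}-O(1)\ge F_l-O(1)$. So Lemma~\ref{lem:mass} with $K=k+1$ gives
\[
\mu\{w_n\ge\tau'n\}\le\exp\big(D-\min\{F_k,G_k(q)\}-\min\{F_{k+1},G_{k+1}(q)\}+O(\log^2n)\big).
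\]

\emph{Case 1: $n\ge(1-\eta)n_{k+1}$.} Then $q\ge a_{k+1}+\eta n_{k+1}-O(1)$. For large $n$ it follows that $G_k(q)\ge F_k\ge D$ and $G_{k+1}(q)\ge cn$. Moreover $F_{k+1}\ge cn$.

\emph{Case 2: $n<(1-\eta)n_{k+1}$.} Then $F_k-D=\min\{F_k,h(n_{k+1}-n)\}\ge cn$. Moreover $\min\{q,a_{k+1}\}\ge n(\chi+\tau)+cn-O(1)$, and so
\[
G_k(q)\ge h(n-n_k)+cn-O(1)\ge D+cn-O(1).
\]

In both cases the exponent is at most $-cn+O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Suppose that $0<s'\le d$ and $P(s')<\tau s'+\min\{h,\gamma(\alpha,\tau)\}$. This inequality survives small changes of the parameters, so Proposition~\ref{prop:upper}(i) shows that $\dim_H\{\hat v\ge\alpha,\ v=\tau\}\le s'$. This proves the upper bound in both cases.

Now let $\gamma(\alpha,\tau)<h$ and let $s$ solve \eqref{eq:joint}. The function $\gamma$ is strictly increasing in its first argument. So by the bound just proved, $\{\hat v\ge\alpha',\ v=\tau\}$ has dimension less than $s$ for every $\alpha'\in(\alpha,\tau)$, and it is $\mu$-null by Proposition~\ref{prop:lower}. Together with Lemma~\ref{lem:exact}, this shows that $\hat v=\alpha$ and $v=\tau$ almost everywhere. The lower bound then follows from Proposition~\ref{prop:lower}.

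For $\mathcal L(\tau)$, the upper bound is Proposition~\ref{prop:upper}(ii). For the lower bound, note that $\mathcal L(\tau)\supset\{\hat v=\alpha,\ v=\tau'\}$ when $\tau'>\tau$, and let $\alpha\to0$ and $\tau'\to\tau$. The explicit expression holds because the concave function $P$ is the minimum of its affine pieces $(i-s)\chi_i+\chi_{i+1}+\dots+\chi_d$.
\end{proof}

\section{Reducible characteristic polynomials}\label{sec:reducible}
We no longer assume that $A$ is primary. The following example shows that some hypothesis is needed in Theorem~\ref{thm:main}.

\begin{example*}
Let $A_1=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $\xi$ be its entropy, and let $A=A_1\oplus A_1^3$. Then $\chi=(0,0,\xi,3\xi)$ and $h/d=\xi$. Theorem~\ref{thm:main} for $A_1^3$ shows that $\dim_H\U(\alpha)>0$ for all $\alpha<3\xi/2$, which goes beyond $h/d$. On the other hand, as $\alpha\to0$ the solution of \eqref{eq:main} is $4-\frac{16\alpha}{3\xi}+O(\alpha^2)$. Projecting to the first factor gives the smaller bound
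\[
\dim_H\U(\alpha)\le2+2\Big(\frac{\xi-\alpha}{\xi+\alpha}\Big)^2=4-\frac{8\alpha}{\xi}+O(\alpha^2).
\]
\end{example*}

For general $A$, the rational subspaces $V_j=\ker Q_j(A)^{m_j}$ define invariant subtori $\T_j$, on which $A$ acts by primary matrices. The projections $\pi_j\colon\R^d\to V_j$ are rational. So for a suitable positive integer $b$ we have two finite coverings
\[
\T^d\to\prod_j\T_j,\quad x\mapsto(b\pi_jx)_j,\qquad\qquad\prod_j\T_j\to\T^d,\quad(x_j)_j\mapsto\sum_jx_j .
\]
They commute with the dynamics, preserve Hausdorff dimension, and decrease $w_n$ by at most a constant. The first transfers upper bounds for $\{\hat v\ge\alpha\}$ from the product to $\T^d$. The second transfers our lower bounds, because of the term $\log n_k$ in \eqref{eq:room}. Moreover, if $\hat v(x)>0$ and $x$ has a periodic image in the product, then $x$ is recurrent and has a finite orbit, so it is periodic. We may therefore assume that $\T^d=\prod_j\T_j$, with the maximum metric.

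\begin{proof}[Proof of Theorem~\ref{thm:general}(a) and (b)]
By \eqref{eq:I}, applied in $\T_j$, the dimension is positive if $\alpha<\kappa_j$. By Proposition~\ref{prop:card}, the $j$-th component of a point with $\hat v\ge\alpha>\kappa_j$ is periodic, and there are only countably many periodic points. This proves (b), and it proves (a) except at $\alpha=\kappa$.

Let $\hat v(x)\ge\kappa$ with $x$ not periodic, and apply Lemma~\ref{lem:returns} with some $\alpha'<\kappa$. As before we may fix $n_1$. We have
\[
\big(h_j(n_{k+1}-n_k)-d_j\alpha'n_{k+1}\big)^+\le d_j(\kappa-\alpha')(n_{k+1}-n_k).
\]
Use Lemma~\ref{lem:cover} in each factor, with $u_k=\alpha'n_{k+1}$ for $k<K$ and $u_K=t=\alpha'n_K$. For all lists with $n_K=n$ together, this gives $\exp(d(\kappa-\alpha')n+o(n))$ balls of radius $e^{-\alpha'n}$. So the dimension is at most $d(\kappa-\alpha')/\alpha'$. Let $\alpha'\to\kappa$.
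\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
Each requirement below that $\alpha$ be small depends only on $A$. For $a\le b$ put $c_j(a,b)=\min\{h_j(b-a),d_j\alpha b\}$, and define
\[
\tilde\ell_{j,K}(t;\bn)=\sum_{k<K}c_j(n_k,n_{k+1})+\sum_{i\in I_j}\min\{t-\chi_in_K,\ \alpha n_{K+1}\}.
\]
Let $\tilde\Lambda(t;\bn)=\sum_j\sup_K\tilde\ell_{j,K}(t;\bn)$ and $\tilde\sigma(\bn)=\limsup_{t\to\infty}\tilde\Lambda(t;\bn)/t$. Then $0\le\tilde\sigma\le\sigma$, and
\begin{equation}\label{eq:identity}
d_jt-\tilde\ell_{j,K}(t;\bn)=h_jn_1+\sum_{k<K}\big(h_j(n_{k+1}-n_k)-d_j\alpha n_{k+1}\big)^++\sum_{i\in I_j}(t-\chi_in_K-\alpha n_{K+1})^+ .
\end{equation}
Write $\bar\chi_j=\max_{i\in I_j}\chi_i$, which is positive.

\emph{Step 1: $\dim_H\{\hat v\ge\alpha\}\le d-\inf\tilde\sigma$.}
Fix $\varepsilon\in(0,1)$ and $\sigma_0<\inf\tilde\sigma$. Let $x$ be non-periodic with $\hat v(x)\ge\alpha$, and let $\bn$ be given by Lemma~\ref{lem:returns} for $(1-\varepsilon)\alpha$. We may fix $n_1$. Since $\tilde\Lambda$ is non-decreasing in $t$, there are infinitely many integers $t$ with $\tilde\Lambda(t;\bn)\ge\sigma_0t$.

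For such a $t$, large, let $K_0$ be the last index with $\alpha n_{K_0}<t$. For $K\ge K_0$ the last sum in \eqref{eq:identity} vanishes, so $\tilde\ell_{j,K}(t;\bn)$ is non-increasing in $K\ge K_0$. Hence the supremum over $K$ is attained at some $K_j\le K_0$, and it depends only on $t$ and the list $n_1,\dots,n_{K_0}$. There are $e^{o(t)}$ such lists.

For each list, apply Lemma~\ref{lem:cover} in $\T_j$ with $K=K_j$ and $u_k=(1-\varepsilon)\min\{\alpha n_{k+1},t\}$. The exponent in that lemma exceeds \eqref{eq:identity} by at most $\varepsilon h_jn_{K_j}+\varepsilon d_jt$. Take products of these covers. For all lists with $\tilde\Lambda(t;\bn)\ge\sigma_0t$ together, we obtain at most
\[
\exp\big((d-\sigma_0+\varepsilon(h/\alpha+d))t+o(t)\big)
\]
balls of radius $e^{-t}$. Each $x$ is covered for infinitely many $t$. Letting $\varepsilon\to0$ and $\sigma_0\to\inf\tilde\sigma$ proves the claim.

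\emph{Step 2: an a priori bound.}
For $n_k=2^k$ we always have $\ell_{j,K}(t;\bn)\le4d_j\alpha n_K$. If $\bar\chi_jn_K\ge2t$, then using the other entry of one of the minima gives
\[
\ell_{j,K}(t;\bn)\le4d_j\alpha n_K-\bar\chi_jn_K/2\le0
\]
for small $\alpha$. Thus $\sigma(\bn)\le C_0\alpha$, where $C_0=8\sum_jd_j/\bar\chi_j$. In computing $\inf\tilde\sigma$ we may therefore restrict to sequences with $\tilde\sigma(\bn)\le C_0\alpha$.

Fix such a sequence $\bn$. We shall find a sequence $\bn'$ with
\begin{equation}\label{eq:goal}
\sigma(\bn')\le\tilde\sigma(\bn)\qquad\text{and}\qquad\dim_H\U(\alpha)\ge d-\sigma(\bn').
\end{equation}
The first inequality shows that $\inf\sigma=\inf\tilde\sigma$. The second, together with Step~1, then proves (c).

\emph{Step 3: removing short steps.}
Let $\rho=1+\sqrt\alpha$. For small $\alpha$ we have $h_j(1-1/\rho)>d_j\alpha$ and $h_j\ge\sqrt\alpha$ for all $j$. Put $n'_1=n_1$, and let $n'_{l+1}$ be the first term of $\bn$ that is at least $\rho n'_l$. Let $n''_l$ be the term of $\bn$ just before $n'_{l+1}$, and put $\Delta_l=n''_l-n'_l$. Then $0\le\Delta_l<\sqrt\alpha\,n'_l$, and
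\[
c_j(n'_l,n'_{l+1})=d_j\alpha n'_{l+1},\qquad c_j(n'_l,n''_l)\ge\sqrt\alpha\,\Delta_l .
\]
We also have $c_j(a,b)+c_j(b,b')\ge c_j(a,b')$ for $a\le b\le b'$. This is trivial if $c_j(b,b')=d_j\alpha b'$, and otherwise it follows from $h_j\ge d_j\alpha$. Consequently, if $n_K=n''_l$ and $t'\ge t+\chi_d\Delta_l$, then
\[
\tilde\ell_{j,K}(t';\bn)\ge\ell_{j,l}(t;\bn')-d_j\alpha n_1+\sqrt\alpha\,\Delta_l .
\]

For small $\alpha$ we have $C_0\alpha\chi_d<\sqrt\alpha$. Take any $\sigma'$ with $\tilde\sigma(\bn)<\sigma'\le\sqrt\alpha/\chi_d$. Given indices $l_1,\dots,l_r$, let $\Delta=\max_j\Delta_{l_j}$ and $t'=t+\chi_d\Delta$. For all large $t$, uniformly in the indices,
\[
\sum_j\ell_{j,l_j}(t;\bn')\le\tilde\Lambda(t';\bn)-\sqrt\alpha\,\Delta+d\alpha n_1\le\sigma't+(\sigma'\chi_d-\sqrt\alpha)\Delta+d\alpha n_1\le\sigma't+d\alpha n_1 .
\]
Letting $\sigma'\to\tilde\sigma(\bn)$ proves the first half of \eqref{eq:goal}.

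\emph{Step 4: the measure.}
At $t=\chi_dn'_l+\alpha n'_{l+1}$ we have $\sum_j\ell_{j,l}(t;\bn')\ge d\alpha n'_{l+1}$. Since $\sigma(\bn')\le C_0\alpha$, it follows that
\[
dn'_{l+1}\le2C_0(\chi_dn'_l+\alpha n'_{l+1})
\]
for large $l$. For small $\alpha$ this gives $n'_{l+1}\le Mn'_l$, with $M=4C_0\chi_d/d$ independent of $\alpha$.

Discard initial terms of $\bn'$ and carry out the construction of Section~\ref{sec:lower} in each $\T_j$, using the same sequence $\bn'$ for all $j$. We check \eqref{eq:segment} in $\T_j$. If $t\ge\bar\chi_jn'_{k+1}$, then $\min\{t,a_{k+1}\}\ge n'_{k+1}\chi$, and so $G_k(t)\ge F_k$. If $t<\bar\chi_jn'_k$, then a coordinate with $\chi_i=\bar\chi_j$ contributes nothing to $G_k(t)$. In this case
\[
G_k(t)\le(h_j-\bar\chi_j)(n'_{k+1}-n'_k)+d_j\alpha n'_{k+2},
\]
and therefore
\[
F_k-G_k(t)\ge\big(\bar\chi_j\sqrt\alpha-d_j(M+M^2)\alpha\big)n'_k>0
\]
for small $\alpha$. So $G_{k+1}(t)\ge F_{k+1}$ implies $t\ge\bar\chi_jn'_{k+1}$, which implies $G_k(t)\ge F_k$. This is \eqref{eq:segment}.

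By \eqref{eq:J}, the function $J$ of the $j$-th factor satisfies $J(t)\ge d_jt-\sup_K\ell_{j,K}(t;\bn')-O(1)$. The product of the $r$ measures is supported in $\U(\alpha)$, because the return times are the same in all factors. By \eqref{eq:ball}, it gives each ball of radius $e^{-t}$ mass at most $\exp(-(d-\sigma(\bn'))t+o(t))$. This proves the second half of \eqref{eq:goal}.
\end{proof}

\end{document}
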